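\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{notation}{Notation}
\newtheorem*{propA}{Proposition \ref{comparison}}
\newtheorem*{propB}{Proposition \ref{zeta_bound}}
\newtheorem*{thmA}{Theorem \ref{main}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

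\begin{document}
\title[Fourier-Jacobi Coefficients of Yoshida Lifts]{The Ramanujan-Petersson Bound for the Fourier-Jacobi Coefficients of Yoshida Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohnen conjectured that the Fourier-Jacobi coefficients $\phi_m$ of a Siegel cusp form of weight $k$ satisfy $\|\phi_m\|^2\ll m^{k-1+\eps}$. In degree $2$, this has been established for Saito-Kurokawa lifts. We prove it, unconditionally and for all $m$, for Yoshida lifts of any level and character, provided in weight $2$ that the two lifted forms are not twists of each other. We majorise $\|\phi_m\|$ by central values of Godement-Jacquet zeta integrals attached to Eichler orders, and estimate these by means of Deligne's theorem. It follows that the bound holds for every theta series of weight $k\geq3$ attached to a positive definite quaternary quadratic form of square discriminant.
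\end{abstract}
\maketitle

\section{Introduction}
Let $F\neq0$ be a Siegel cusp form of degree $2$ and weight $k$, with Fourier-Jacobi expansion
\[
F\begin{pmatrix}\tau&z\\z&\omega\end{pmatrix}=\sum_{m>0}\phi_m(\tau,z)e(m\omega).
\]
Kohnen and Skoruppa showed in \cite{KSk}, for the full modular group, that the rightmost pole of $\sum_m\|\phi_m\|^2m^{-s}$ is at $s=k$, where $\|\cdot\|$ is the Petersson norm. The average size of $\|\phi_m\|^2$ is therefore $m^{k-1}$. Kohnen conjectured in \cite{Ko2} that
\begin{equation}\label{conj}
\|\phi_m\|^2\ll_{F,\eps}m^{k-1+\eps}
\end{equation}
for every $m$. This is the analogue of the Ramanujan-Petersson conjecture for elliptic cusp forms, and it can be posed in the same way for any congruence subgroup.

Hecke's argument gives the exponent $k$ in \eqref{conj}. For the full modular group, Kohnen obtained $k-4/9+\eps$ in \cite{Ko1} by applying Landau's method to the above series. Wang and Yi have recently improved this to $k-2/3+\eps$ in \cite{WY}, by studying $\phi_m$ near torsion points. The conjectured exponent was proved by Kohnen and Sengupta in \cite{KSe} for Saito-Kurokawa lifts, and by Kumar and Paul in \cite{KP} for Ikeda lifts in higher degree. These forms are non-tempered, and all their $\phi_m$ are obtained from $\phi_1$ by explicit operators.

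For tempered forms, the problem is one about central $L$-values. The refined Gan-Gross-Prasad conjecture of Xue \cite{Xue}, which he proved for endoscopic forms of degree $2$, relates $\|\phi_m\|^2$ to an average of about $m$ such values. For prime $m$ they have degree $10$ and conductor of size $m^5$, so that \eqref{conj} corresponds to a Lindel\"of-on-average estimate which goes beyond the convexity bound. Paul, Pitale, Saha and Schmidt made this relation explicit in \cite{PPSS}, in level one and for odd square-free $m$. They deduced an essentially optimal bound for the associated forms of half-integral weight, assuming Xue's conjecture and the Generalised Riemann Hypothesis.

In this paper, we prove \eqref{conj} for the lifts introduced by Yoshida in \cite{Yo} (see also \cite{BS}). As far as we know, these are the first tempered forms of degree $2$ for which the bound is established. The setting is the following. Let $B$ be a definite quaternion algebra over $\Q$. Let $\pi_1,\pi_2$ be automorphic representations of $B_\A^\times$ corresponding to newforms of weights $2k-2$ and $2$, with mutually inverse central characters. We assume that they are not twists of each other, which is automatic for $k\geq3$. A Yoshida lift is a theta lift of $f_1\otimes f_2$, with $f_i\in\pi_i$, from $\textup{SO}(B)$ to the symplectic group of degree $2$ (see Definition \ref{yoshida}).

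We first write the theta components of $\phi_m$ as integrals, over adelic quaternions $x$ of norm $m$, of ternary theta lifts $\vartheta_{r,x}$ of the functions $f_x(t)=f_1(t)f_2(tx)$. Each $x$ determines an Eichler order, whose discriminant has the size of the norm $M$ of the primitive part of $x$. Let $\cZ(s,f_x)$ be the Godement-Jacquet integral attached to this order (see Definition \ref{zeta}). With $N$ a fixed level, our first step is the following.

\begin{propA}
We have $\sum_{r\bmod 2mN}\|\vartheta_{r,x}\|^2\ll m^{2+\eps}\cZ(1/2,f_x)$.
\end{propA}

Its proof rests on a local identity: away from $N$, the integrals in the Rallis inner product formula, once summed over $r$, are Godement-Jacquet integrals. This allows us to treat all $m$ at once, without separating oldforms from newforms. The second step is the following.

\begin{propB}
We have $\cZ(1/2,f_x)\ll M^{-1+\eps}$.
\end{propB}

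Here we regroup an integral of four automorphic forms and then use the decay of matrix coefficients. This device is due to Venkatesh \cite{Ve} and to Michel and Venkatesh \cite{MV}, and it underlies the reciprocity formulae of Zacharias \cite{Za}. Summing the resulting estimate against an approximate functional equation is how Blomer and Khan treated the fifth moment in \cite{BK} (see also \cite{KY,Ya}). Since $B$ is definite, only holomorphic forms occur in our situation, and Deligne's theorem applies to all of them. We arrive at our main result.

\begin{thmA}
Let $F$ be a Yoshida lift of weight $k\geq2$, of any level and character, as in Definition \ref{yoshida}. Then $\|\phi_m\|^2\ll_{F,\eps}m^{k-1+\eps}$ for all $m$.
\end{thmA}

As applications, we obtain \eqref{conj} for all theta series of weight $k\geq3$ of positive definite quaternary forms of square discriminant (Theorem \ref{quaternary}), and the bound of Resnikoff and Salda\~na in mean square over the Fourier coefficients of each individual $\phi_m$ (Corollary \ref{RS}). We do not prove \eqref{conj} for arbitrary cusp forms. In particular, Yoshida lifts have level greater than one, and our method says nothing about forms of level one outside the Maass space.

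Section \ref{prelim} fixes the definitions, and Section \ref{ternary} expresses $\phi_m$ through ternary theta lifts. The two Propositions above are proved in Sections \ref{inner} and \ref{estimation}. Section \ref{mainsec} combines them, and Section \ref{applications} contains the applications.

\begin{notation}
We put $e(z):=e^{2\pi iz}$. We write $\A$ for the adeles of $\Q$, and a hat over a ring or a lattice means that it is tensored with $\widehat{\Z}$. Groups act on automorphic forms by right translation, $(gf)(t):=f(tg)$. The letter $\eps$ stands for an arbitrarily small positive number and $c$ for a positive constant, not necessarily the same at each occurrence. All constants may depend on $\eps$ and on the data defining $F$, but on nothing else.
\end{notation}

\section{Preliminaries}\label{prelim}
We begin with the Petersson norms. Write $\tau=u+iv$ and $z=\alpha\tau+\beta$, with $u,v,\alpha,\beta$ real.

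\begin{defn}\label{norm}
Let $F$ be a cusp form of weight $k$ for the principal congruence subgroup of level $N$. The function $|\phi_m(\tau,z)|^2v^ke^{-4\pi mv\alpha^2}$ is invariant under $\Gamma(N)\ltimes(N\Z)^2$, and $\|\phi_m\|^2$ is its mean value over the quotient, with respect to $v^{-2}\dd u\dd v\dd\alpha\dd\beta$. For an elliptic cusp form $h$ of weight $k-1/2$, we likewise let $\|h\|^2$ be the mean value of $|h(\tau)|^2v^{k-1/2}$.
\end{defn}

These norms do not depend on the choice of the level, and
\begin{equation}\label{scaling}
\|h(m\,\cdot)\|^2=m^{1/2-k}\|h\|^2.
\end{equation}
Similarly, if $q\in\Q_{>0}$, the coefficient of index $qm$ of $F(qZ)$ has squared norm $q^{-k}\|\phi_m\|^2$. Hence \eqref{conj} is unaffected by such a rescaling.

\begin{lemma}\label{theta_decomposition}
Suppose that $F=\sum a(n,r,m)e(n\tau+rz+m\omega)$ with $n,r,m\in\Z$, and put
\[
h_r(\tau):=\sum_na(n,r,m)e\big((n-r^2/4m)\tau\big).
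\]
The mean value over $z$ of the function in Definition \ref{norm} is $(2N\sqrt m)^{-1}v^{k-1/2}\sum_{r\bmod2mN}|h_r(\tau)|^2$. In particular,
\[
\|\phi_m\|^2=\frac{1}{2N\sqrt m}\sum_{r\bmod2mN}\|h_r\|^2.
\]
\end{lemma}
\begin{proof}
We have $\phi_m=\sum_{r\in\Z}h_r(\tau)e(r^2\tau/4m+rz)$, and $h_r$ depends only on $r\bmod2mN$. The mean over $\beta$ is $v^k\sum_r|h_r(\tau)|^2e^{-4\pi mv(\alpha+r/2m)^2}$. On averaging over $\alpha\in[0,N]$, each residue class contributes $N^{-1}\int_\R e^{-4\pi mv\alpha^2}\dd\alpha=N^{-1}(4mv)^{-1/2}$.
\end{proof}

Let $B$ be a definite quaternion algebra over $\Q$, with conjugation $x\mapsto\bar x$, reduced norm $\nu$ and reduced trace $\tr$. Let $B^0$ be the subspace of trace zero, $B^1$ the group of norm one, and $O$ a maximal order. We consider the groups
\[
G:=B^\times/\mathbb{G}_m,\qquad H:=\{(h_1,h_2)\in B^\times\times B^\times\mid\nu(h_1)=\nu(h_2)\}/\mathbb{G}_m.
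\]
Conjugation identifies $G$ with $\textup{SO}(B^0)$, and the action $x\mapsto h_1xh_2^{-1}$ identifies $H$ with $\textup{SO}(B)$. The compact quotients $[G]:=G(\Q)\backslash G(\A)$ and $[H]$ carry their invariant probability measures. The measures $\textup{d}g$ on $B_p$ and $\textup{d}^\times g$ on $B_p^\times$ give volume one to $O_p$ and $O_p^\times$ respectively. On $G_p=G(\Q_p)$ we take the quotient measure, with $\vol(\Z_p^\times)=1$.

Fix $k\geq2$, and let $\cH$ be the representation of $G(\R)$ on the homogeneous harmonic polynomials of degree $k-2$ on $B_\infty^0$. Let $P$ be a pluriharmonic polynomial on $B_\infty^2$ with $P((y,x)A)=(\det A)^{k-2}P(y,x)$ for $A\in\textup{GL}_2(\R)$, and let $\Phi$ be a Schwartz function on $\hB^2$. For $h\in H(\A)$ and $Z=\sm{\tau&z\\z&\omega}$, put
\begin{equation}\label{kernel}
\theta(Z,h):=\sum_{(y,x)\in B^2}(P\otimes\Phi)(h^{-1}y,h^{-1}x)\,e\big(\nu(y)\tau+\tr(y\bar x)z+\nu(x)\omega\big).
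\end{equation}

\begin{defn}\label{yoshida}
Let $\pi_1,\pi_2$ be irreducible unitary automorphic representations of $B_\A^\times$ with mutually inverse central characters. Assume that $\pi_{1,\infty}\cong\cH$, that $\pi_{2,\infty}$ is trivial, that $\pi_1$ is infinite-dimensional, and that $\pi_2$ is not a twist of $\pi_1$ by a character. For automorphic forms $f_i\in\pi_i$, the Yoshida lift is
\[
F(Z):=\int_{[H]}\theta(Z,h)f_1(h_1)f_2(h_2)\dd h.
\]
\end{defn}

This is a Siegel cusp form of weight $k$ for a congruence subgroup. The case of main interest is that of an infinite-dimensional $\pi_2$. We also allow $\pi_2$ to be one-dimensional, which gives forms of Saito-Kurokawa type, because we need this in Section \ref{applications}.

Dilating $\Phi$ rescales $Z$, and $F$ is linear in $\Phi$. In proving \eqref{conj}, we may therefore assume that $\Phi=\otimes_p\Phi_p$ is supported in $\hO^2$, so that Lemma \ref{theta_decomposition} applies. We then fix an even integer $N$, divisible by the discriminant of $B$ and by the level of $F$, with the following properties:
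\begin{itemize}
\item $\Phi$ is periodic modulo $N\hO^2$, and $\Phi_p$ is the characteristic function of $O_p^2$ for $p\nmid N$;
\item $f_1$ and $f_2$ are fixed by the normal subgroup $K(N):=\hO^\times\cap(1+N\hO)$ of $\hO^\times$.
\end{itemize}

Finally, if $B$ splits at $p$, let $\xi_p$ be the Harish-Chandra function of $G_p\cong\textup{PGL}_2(\Q_p)$. It is bi-invariant under $O_p^\times$, and $\xi_p(\textup{diag}(1,p^n))\leq(n+1)p^{-n/2}$ for $n\geq0$.

\begin{proposition}[\cite{Bl}, \cite{CHH}]\label{decay}
Every infinite-dimensional irreducible unitary automorphic representation of $B_\A^\times$ is tempered at all split primes. Let $T$ be a finite set of split primes and $K_T:=\prod_{p\in T}O_p^\times$. If $v_1,v_2$ are $K_T$-finite vectors in a tempered unitary representation of $\prod_{p\in T}B_p^\times$ with a central character, then
\[
|\langle gv_1,v_2\rangle|\leq\big(\dim\langle K_Tv_1\rangle\dim\langle K_Tv_2\rangle\big)^{1/2}\|v_1\|\|v_2\|\prod_{p\in T}\xi_p(g_p).
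\]
\end{proposition}

The first assertion is Deligne's theorem, including the ramified places, combined with the Jacquet-Langlands correspondence. The second is the inequality of Cowling, Haagerup and Howe.

\section{Fourier-Jacobi Coefficients and Ternary Theta Series}\label{ternary}
In this Section, we unfold the integral defining $F$. For $Q\in\cH$, a Schwartz function $\varphi$ on $\hB^0$ and an automorphic form $f$ on $[G]$, let
\[
\vartheta(\tau;Q\otimes\varphi,f):=\int_{[G]}f(t)\sum_{w\in B^0}(Q\otimes\varphi)(t^{-1}wt)\,e(\nu(w)\tau)\dd t.
\]
This is a modular form of weight $k-1/2$. It is a cusp form when $f$ is orthogonal to the constants.

Fix $m\geq1$. By the Hasse-Schilling theorem, there is $x_0\in B$ with $\nu(x_0)=m$. Put
\[
X_m:=\{x\in B_\infty\times\hO\mid\nu(x)=m\}\subset x_0B^1_\A.
\]
We give $X_m$ the translate of the Haar measure of $B_\A^1$ for which $B_\infty^1\times\hO^1$ has volume one, where $\hO^1$ denotes the units of norm one. For $x\in X_m$, with finite part $x_{\rm f}$, and for $r\in\widehat\Z$, define
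\[
f_x:=f_1\cdot(xf_2),\qquad P_x(w):=m^{2-k}P(wx_\infty,x_\infty),\qquad\varphi_{r,x}(w):=\Phi\Big(\Big(\frac r{2m}+w\Big)x_{\rm f},x_{\rm f}\Big),
\]
where $w$ has trace zero. These objects have the following properties.
\begin{itemize}
\item The function $f_x$ lives on $[G]$, depends only on $x_{\rm f}$, and is $\cH$-isotypic under $G(\R)$. It is orthogonal to all one-dimensional representations, because $\pi_2$ is not a twist of $\pi_1$.
\item The polynomial $P(\cdot,x_\infty)$ is harmonic and invariant under translation by $\R x_\infty$, so $P_x\in\cH$. By homogeneity, $P_x$ depends only on $x_\infty/\sqrt m\in B_\infty^1$, and so it stays in a bounded subset of $\cH$.
\item The function $\varphi_{r,x}$ depends only on $r\bmod2mN$. At $p\nmid mN$, it is the characteristic function of $O_p\cap B_p^0$.
\end{itemize}
We write $\vartheta_{r,x}(\tau):=\vartheta(\tau;P_x\otimes\varphi_{r,x},f_x)$.

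\begin{proposition}\label{unfolding}
We have $h_r(\tau)=c\,m^{k-2}\int_{X_m}\vartheta_{r,x}(m\tau)\dd x$, and consequently
\[
\|\phi_m\|\ll m^{k/2-2}\int_{X_m}\Big(\sum_{r\bmod2mN}\|\vartheta_{r,x}\|^2\Big)^{1/2}\dd x.
\]
\end{proposition}
\begin{proof}
The group $H(\Q)$ acts transitively on the elements of $B$ of norm $m$, and the stabiliser of $x_0$ is $\{(t,x_0^{-1}tx_0)\}\cong G$. Each $h\in H(\A)$ is uniquely of the form $h=(t,x_0^{-1}tx)$ with $t\in G(\A)$ and $x\in x_0B_\A^1$. The first projection $H\to G$ has kernel $B^1$. The Haar measure is therefore $c\dd t\dd x$, with $c$ independent of $x_0$. In these coordinates, for $w\in B$,
\[
h^{-1}x_0=x,\qquad h^{-1}(wx_0)=t^{-1}wtx,\qquad f_1(h_1)f_2(h_2)=f_x(t).
\]
Unfolding the terms of index $m$ in \eqref{kernel}, with $y=wx_0$, we obtain
\[
\phi_m(\tau,z)=c\int_{X_m}\int_{[G]}f_x(t)\sum_{w\in B}(P\otimes\Phi)(t^{-1}wtx,x)\,e\big(m\nu(w)\tau+m\tr(w)z\big)\dd t\dd x.
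\]
Write $w=r/2m+w_0$ with $w_0\in B^0$. Then $m\tr(w)=r$ and $m\nu(w)=r^2/4m+m\nu(w_0)$, which gives the formula for $h_r$. The estimate follows from Lemma \ref{theta_decomposition}, \eqref{scaling} and Minkowski's inequality, since $m^{-1/4}\cdot m^{k-2}\cdot m^{1/4-k/2}=m^{k/2-2}$.
\end{proof}

\section{The Inner Product Formula and a Zeta Integral}\label{inner}
In this Section and the next, we fix $x\in X_m$, and we also write $x$ for its finite part. Let $d$ be the largest integer with $x\in d\hO$, and put
\[
M:=m/d^2,\qquad R:=\hO\cap x\hO x^{-1},\qquad U:=R^\times\cap(1+NR),\qquad p^{a_p}:=[O_p:R_p].
\]
Suppose that $B$ splits at $p$. By the theory of elementary divisors, we can identify $O_p$ with $\textup{Mat}_2(\Z_p)$ in such a way that
\begin{equation}\label{coordinates}
d^{-1}x_p\in\begin{pmatrix}1&0\\0&p^{a_p}\end{pmatrix}O_p^\times,\qquad R_p=\begin{pmatrix}\Z_p&\Z_p\\p^{a_p}\Z_p&\Z_p\end{pmatrix},\qquad a_p=v_p(M).
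\end{equation}
If $B$ ramifies at $p$, then $a_p=0$ and $v_p(M)\leq1$. Hence $[\hO:R]\asymp M$, and $\vol(U_p)\asymp p^{-a_p}$ for every $p$. Both $U$ and $x^{-1}Ux$ are contained in $K(N)$, so $U$ fixes $f_x$.

\begin{lemma}\label{volume}
For $j\geq0$, the $\textup{d}^\times g$-volume of $\{g\in R_p\mid v_p(\nu(g))=j\}$ is at most $3(j+1)p^{j-a_p}$. It equals $1$ if $j=a_p=0$.
\end{lemma}
\begin{proof}
In the split case, $\nu(g)=g_{11}g_{22}-g_{12}g_{21}$. Fix $g_{12},g_{21}$ and consider the pairs $(g_{11},g_{22})$ for which $p^j\mid\nu(g)$. Those with $v_p(g_{11})=i<j$ have measure at most $p^{-i}p^{i-j}$, and those with $v_p(g_{11})\geq j$ have measure at most $p^{-j}$. The additive measure of our set is thus at most $(j+1)p^{-j-a_p}$. In the ramified case it is at most $p^{-2j}$. It remains to note that $\textup{d}^\times g\leq3|\nu(g)|_p^{-2}\dd g$.
\end{proof}

\begin{defn}\label{zeta}
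Let $f$ be an $\cH$-isotypic automorphic form on $[G]$, orthogonal to all one-dimensional representations. For a Schwartz function $\Psi$ on $\hB$ and $\textup{Re}(s)>3/2$, put
\[
\cZ(s,f,\Psi):=\int_{\hB^\times}\Psi(g)\,|\nu(g)|^{s+1/2}\langle gf,f\rangle\dd^\times g.
\]
We let $\Psi_R$ be the characteristic function of $1+NR$, and write $\cZ(s,f):=\cZ(s,f,\Psi_R)$.
\end{defn}

These functions of $s$ are entire (see Proposition \ref{GJ}). We have a finite decomposition $f_x=\sum_\sigma f_x^\sigma$ into $U$-fixed vectors of distinct infinite-dimensional automorphic representations $\sigma$ of $G(\A)$. Let $\cZ_p(s)$ be the operator on the finite-dimensional space $\sigma_p^{U_p}$ given by
\[
\langle\cZ_p(s)v_1,v_2\rangle=\int_{B_p^\times}\Psi_{R,p}(g)|\nu(g)|_p^{s+1/2}\langle gv_1,v_2\rangle\dd^\times g.
\]
By Proposition \ref{decay}, this converges for $\textup{Re}(s)>0$. It is the scalar $L_p(s,\sigma)$ if $p\nmid MN$, and the scalar $\vol(U_p)$ if $p\mid N$. So, for any finite set $S$ of primes containing those which divide $MN$,
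\begin{equation}\label{spectral}
\cZ(1/2,f_x)=\sum_\sigma L^S(1/2,\sigma)\Big\langle\prod_{p\in S}\cZ_p(1/2)f_x^\sigma,f_x^\sigma\Big\rangle.
\end{equation}

We shall compare this with the Rallis inner product formula. Let $G$ act on functions on $B$ or $B^0$ by $(t\varphi)(w):=\varphi(t^{-1}wt)$.

\begin{proposition}[\cite{GT,GQT}; see \cite{Ne} for this case]\label{rallis}
Let $\sigma$ be an infinite-dimensional irreducible automorphic representation of $G(\A)$, let $f\in\sigma$, and put $\varphi_\A:=Qe^{-2\pi\nu}\otimes\varphi$. Let $S$ be a finite set of primes, containing $2$, outside which all the data are unramified. Then
\[
\|\vartheta(\cdot\,;Q\otimes\varphi,f)\|^2=c\,\frac{L^S(1/2,\sigma)}{\zeta^S(2)}\int_{G(\R)\times\prod_{p\in S}G_p}\langle t\varphi_\A,\varphi_\A\rangle\langle tf,f\rangle\dd t,
\]
where $c$ depends only on the measures. The lifts of distinct $\sigma$ are orthogonal.
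\end{proposition}

To describe the local factors which arise, put $\Lambda_p:=O_px_p^{-1}$ and, for $t\in G_p$,
\[
\Omega_p(t):=\frac1{\vol(\Lambda_p)}\int_{B_p}\Phi_p(t^{-1}wtx_p,x_p)\overline{\Phi_p(wx_p,x_p)}\dd w,\qquad\Omega_p^0(t):=\frac{\vol(\Lambda_p\cap t\Lambda_pt^{-1})}{\vol(\Lambda_p)}.
\]
Then $\Omega_p=\Omega_p^0$ for $p\nmid N$, and $|\Omega_p|\ll\Omega_p^0$ for $p\mid N$.

\begin{lemma}\label{local_identity}
Suppose that $B$ splits at $p$, and represent $t\in G_p$ by $g\in R_p\setminus pR_p$. Then $\Omega_p^0(t)=|\nu(g)|_p$.
\end{lemma}
\begin{proof}
Let $L_1:=\Z_p^2$ and $L_2:=x_pL_1$. Then $R_p=\textup{End}(L_1)\cap\textup{End}(L_2)$, while
\[
\Lambda_p=\textup{Hom}(L_2,L_1),\qquad g\Lambda_pg^{-1}=\textup{Hom}(gL_2,gL_1).
\]
Put $j:=v_p(\nu(g))$, and let $p^{b_i},p^{j-b_i}$ be the elementary divisors of $gL_i$ in $L_i$, with $0\leq b_i\leq j/2$. Since $g\notin pR_p$, we have $\min(b_1,b_2)=0$. Choosing adapted bases of $L_1$ and $L_2$, we see that the elementary divisors of $g\Lambda_pg^{-1}$ relative to $\Lambda_p$ have exponents $\pm(b_1-b_2)$ and $\pm(j-b_1-b_2)$. The positive exponents add up to $|b_1-b_2|+j-b_1-b_2=j$. The intersection therefore has index $p^j$ in $\Lambda_p$.
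\end{proof}

Let $A_p$ be the Hermitian operator on $\sigma_p^{U_p}$ given by $\langle A_pv_1,v_2\rangle=\int_{G_p}\Omega_p(t)\langle tv_1,v_2\rangle\dd t$.

\begin{lemma}\label{local_operator}
The integral defining $A_p$ converges absolutely, and the following hold.
\begin{enumerate}
\item We have $\|A_p\|\ll(a_p+1)^2p^{-a_p}$, uniformly in $p$ and $\sigma$.
\item If $p\nmid N$, then $A_p=(1-p^{-2})\cZ_p(1/2)$, and this operator is positive semi-definite.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ ramifies at $p$, then $G_p$ is compact and (1) is clear. Suppose that $B$ splits at $p$, and write $a=a_p$. Let $g\in R_p\setminus pR_p$ with $v_p(\nu(g))=j$. Since $p^aO_p\subset R_p$, we have $g\notin p^{a+1}O_p$, and so $\xi_p(g)\leq(j+1)p^{a-j/2}$. For a unit vector $v\in\sigma_p^{U_p}$, Proposition \ref{decay} gives $|\langle gv,v\rangle|\ll\min(1,p^a\xi_p(g))$. By Lemmas \ref{volume} and \ref{local_identity},
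\[
\int_{G_p}\Omega_p^0(t)|\langle tv,v\rangle|\dd t\ll p^{-a}\sum_{j\geq0}(j+1)\min\big(1,(j+1)p^{2a-j/2}\big)\ll(a+1)^2p^{-a},
\]
as one sees by splitting the sum at $j=4a$. This proves (1). The same computation shows that $\Omega_p^0\xi_p$ is integrable.

The identity in (2) follows from Lemma \ref{local_identity}, on writing each element of $R_p\cap B_p^\times$ as $p^ig$ with $i\geq0$ and $g\in R_p\setminus pR_p$. For the positivity we use a standard argument (cf. \cite[Section 6.2]{SV}). Let $\lambda$ be the left regular representation of $G_p$. As $\sigma_p$ is tempered, $\langle tv,v\rangle$ is a locally uniform limit of finite sums $\beta_n(t)=\sum_i\langle\lambda(t)\eta_i,\eta_i\rangle$ with $\eta_i\in C_c(G_p)$. After averaging, we may suppose that the $\eta_i$ are fixed by $U_p$. Proposition \ref{decay} then bounds all the $|\beta_n|$ by one multiple of $\xi_p$. Now $\Omega_p$ is a diagonal matrix coefficient of a unitary representation, so it is a positive definite function and $\int\Omega_p\beta_n\geq0$. Dominated convergence gives $\langle A_pv,v\rangle\geq0$.
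\end{proof}

\begin{proposition}\label{comparison}
The number $\cZ(1/2,f_x)$ is non-negative, and
\[
\sum_{r\bmod2mN}\|\vartheta_{r,x}\|^2\ll m^{2+\eps}\cZ(1/2,f_x).
\]
\end{proposition}
\begin{proof}
Let $S$ be the set of primes dividing $mN$. The sum over $r\bmod2mN$ is $2mN$ times the integral over $r\in\widehat\Z$, that is, $N$ times the integral over $r/2m\in(2m)^{-1}\widehat\Z$. If $w\in\hB$ and $\Phi(wx,x)\neq0$, then $m\tr(w)=\tr(wx\bar x)\in\widehat\Z$. So we may combine this integral with the one over $\hB^0$ into an integral over all of $\hB$. Since $\vol(\hO x^{-1})=m^2$, we obtain, for $t\in\prod_{p\in S}G_p$,
\[
\sum_{r\bmod2mN}\langle t\varphi_{r,x},\varphi_{r,x}\rangle=c\int_{\hB}\Phi(t^{-1}wtx,x)\overline{\Phi(wx,x)}\dd w=c\,m^2\prod_{p\in S}\Omega_p(t_p).
\]
Proposition \ref{rallis} and Lemma \ref{local_operator}(2) now give
\[
\sum_{r\bmod2mN}\|\vartheta_{r,x}\|^2=c\,m^2\sum_\sigma\Big\langle\Big(A_\infty\otimes\bigotimes_{p\mid N}A_p\otimes E_\sigma\Big)f_x^\sigma,f_x^\sigma\Big\rangle,
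\]
where
\[
E_\sigma:=L^S(1/2,\sigma)\bigotimes_{p\in S,\ p\nmid N}\cZ_p(1/2).
\]
The archimedean operator $A_\infty$ has bounded norm, because $G(\R)$ is compact and $P_x$ is bounded.

By a theorem of Guo \cite{Guo}, $L(1/2,\sigma)\geq0$ for every cuspidal automorphic representation of $\textup{PGL}_2$, and so for our $\sigma$. The omitted Euler factors are positive at $1/2$, whence $L^S(1/2,\sigma)\geq0$. By Lemma \ref{local_operator}(2), $E_\sigma$ is therefore positive semi-definite, and we may replace $A_\infty$ and the $A_p$ with $p\mid N$ by their norms. For these $p$, Lemma \ref{local_operator}(1) gives $\|A_p\|\ll m^\eps\vol(U_p)$. Hence
\[
\sum_{r\bmod2mN}\|\vartheta_{r,x}\|^2\ll m^{2+\eps}\prod_{p\mid N}\vol(U_p)\sum_\sigma\langle E_\sigma f_x^\sigma,f_x^\sigma\rangle=m^{2+\eps}\cZ(1/2,f_x),
\]
by \eqref{spectral}.
\end{proof}

\section{Estimation of the Zeta Integral}\label{estimation}
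We now bound $\cZ(1/2,f_x)$, starting from its functional equation. Let $\widehat\Psi$ be the Fourier transform of $\Psi$ with respect to the pairing $\tr(\bar gy)$, the standard additive character and the self-dual measure.

\begin{proposition}[\cite{GJ}, Theorem 13.8]\label{GJ}
Let $f$ and $\Psi$ be as in Definition \ref{zeta}, and put $\gamma(s):=(2\pi)^{-s}\Gamma(s+k-3/2)$. Then $\gamma(s)\cZ(s,f,\Psi)$ extends to an entire function, bounded in vertical strips, and
\[
\gamma(s)\cZ(s,f,\Psi)=(-1)^k\gamma(1-s)\cZ(1-s,f,\widehat\Psi).
\]
\end{proposition}

To obtain this form of the theorem, one takes $\nu(g)^{k-2}\tr(g\mid\cH)e^{-2\pi\nu(g)}$ as the test function at infinity. It is a harmonic polynomial of degree $2k-4$ times the Gaussian, so the Fourier transform multiplies it by $(-1)^k$. One also uses that $g^{-1}$ and $\bar g$ have the same image in $G$.

\begin{lemma}\label{fricke}
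There is $W\in\hB^\times$, with $|\nu(W)|=1/M$, such that:
\begin{enumerate}
\item $\widehat\Psi_R$ is supported in $N^{-2}W^{-1}R$, and $|\widehat\Psi_R|\ll1/M$;
\item $Wf_x=\delta\,(\kappa^{-1}f_2)\cdot(x\kappa f_1)$ for some $\kappa\in\hO^\times$ and some $\delta\in\mathbb{C}$ with $|\delta|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\nmid M$, let $W_p:=1$. If $p\mid M$ is ramified in $B$, let $W_p$ be a prime element of $O_p$ whose square lies in $\Q_p$. If $p\mid M$ is split, let $W_p:=\sm{0&1\\p^{a_p}&0}$ in the coordinates \eqref{coordinates}. In the last case, the dual lattice of $R_p$ is
\[
\begin{pmatrix}\Z_p&p^{-a_p}\Z_p\\\Z_p&\Z_p\end{pmatrix}=W_p^{-1}R_p.
\]
In the other cases, $R_p=O_p$ and the dual lattice is contained in $N^{-1}O_p$. Since $|\widehat\Psi_R|$ is $\vol(NR)$ times the characteristic function of the dual of $NR$, we obtain (1).

By construction, $W=d^{-1}x\kappa$ with $\kappa\in\hO^\times$, and $W^2$ is central. Hence $Wx=dW^2\kappa^{-1}$. As $Wf_x=(Wf_1)\cdot(Wxf_2)$, this gives (2).
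\end{proof}

For $\ell\geq1$, let $R(\ell):=\{g\in R\cap\hB^\times\mid|\nu(g)|=1/\ell\}$. We write $\ell=\ell_0\ell_1$, where all the prime factors of $\ell_0$ divide $MN$ and $\ell_1$ is coprime to $MN$.

\begin{lemma}\label{four}
Assume that $\pi_2$ is infinite-dimensional, and let $f'$ be $f_x$ or $Wf_x$. Then
\[
\int_{R(\ell)}|\langle gf_x,f'\rangle|\dd^\times g\ll(\ell M)^\eps\,\frac{\ell_0}{M}\Big(1+\frac\ell{\sqrt M}\Big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{fricke}, we may take $f'=f_3\cdot(xf_4)$, where $(f_3,f_4)$ is $(f_1,f_2)$ or $(\kappa^{-1}f_2,\kappa f_1)$. All four functions $f_i$ are fixed by $K(N)$ and are uniformly bounded. Let $g\in R(\ell)$ and $g':=x^{-1}gx$. Both $g$ and $g'$ lie in $\hO$. Regrouping the four factors, we find
\[
\langle gf_x,f'\rangle=\langle C,xC'\rangle,\qquad C:=(gf_1)\overline{f_3},\qquad C':=\overline{(g'f_2)}f_4.
\]
The functions $C$ and $C'$ are uniformly bounded and have the same central character $\eta$, for which there are at most two possibilities. Let $C_0,C_0'$ be their projections to the orthogonal complement of the one-dimensional representations. Then
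\begin{equation}\label{split}
|\langle gf_x,f'\rangle|\leq|\langle C_0,xC_0'\rangle|+\sum_{\chi^2=\eta}|\langle C,\chi\circ\nu\rangle|\,|\langle C',\chi\circ\nu\rangle|.
\end{equation}

For the first term, let $T$ be the set of split primes dividing $M$. The function $C$, and hence also $C_0$, is fixed by $K(N)\cap gK(N)g^{-1}$. Therefore
\[
\dim\langle K_TC_0\rangle\leq[\hO^\times:K(N)]^2\prod_{p\in T}[O_p^\times:O_p^\times\cap g_pO_p^\times g_p^{-1}]\ll\ell_0^{1+\eps},
\]
and the same bound holds for $C_0'$. The components of $x$ outside $T$ act by unitary operators which commute with $\prod_{p\in T}B_p^\times$. So Proposition \ref{decay} and \eqref{coordinates} give
\[
|\langle C_0,xC_0'\rangle|\ll\ell_0^{1+\eps}\prod_{p\in T}(a_p+1)p^{-a_p/2}\ll\ell_0^{1+\eps}M^{-1/2+\eps}.
\]
By Lemma \ref{volume}, $\vol(R(\ell))\ll(\ell M)^\eps\ell/M$. The first term of \eqref{split} thus contributes $O((\ell M)^\eps\ell_0\ell M^{-3/2})$.

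For the second term, $\langle C,\chi\circ\nu\rangle=\langle gf_1,f_3\cdot(\chi\circ\nu)\rangle$ vanishes unless $f_3\cdot(\chi\circ\nu)\in\pi_1$. This forces $\chi$ to be unramified outside $N$. As $\chi^2=\eta$, only $O(1)$ characters occur. For each of them, the two inner products in \eqref{split} are, up to conjugation, matrix coefficients of $\pi_1$ at $g$ and of $\pi_2$ at $g'$, formed with vectors which are spherical at all $p\nmid N$. If $p\nmid MN$, then $x_p\in\Q_p^\times O_p^\times$ and $\xi_p(g_p')=\xi_p(g_p)$. By Proposition \ref{decay}, the second term is therefore $O(\prod_{p\mid\ell_1}\xi_p(g_p)^2)$. If $p^j$ exactly divides $\ell_1$, the Cartan decomposition gives
\[
\int_{g\in O_p,\ v_p(\nu(g))=j}\xi_p(g)^2\dd^\times g\leq\sum_{n=0}^j2p^n\cdot(n+1)^2p^{-n}\leq2(j+1)^3.
\]
Using Lemma \ref{volume} at the primes dividing $MN$, we see that the second term contributes $O((\ell M)^\eps\ell_0/M)$.
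\end{proof}

\begin{proposition}\label{zeta_bound}
We have $\cZ(1/2,f_x)\ll M^{-1+\eps}$.
\end{proposition}
\begin{proof}
Suppose first that $\pi_2$ is one-dimensional. Up to a constant of modulus one, $f_x$ is then the fixed form $f_1f_2$, which lies in a single $\sigma$. We use \eqref{spectral}, with $S$ the set of primes dividing $MN$. We have $L^S(1/2,\sigma)\ll M^\eps$. Also, $\|\cZ_p(1/2)\|\ll(a_p+1)^2p^{-a_p}$ for $p\in S$, by Lemma \ref{local_operator} if $p\nmid N$ and because $\cZ_p(1/2)=\vol(U_p)$ if $p\mid N$. The claim follows in this case.

Suppose now that $\pi_2$ is infinite-dimensional. Put $Y:=N^2\sqrt M$ and
\[
b(\ell):=\int_{R(\ell)}\Psi_R(g)\langle gf_x,f_x\rangle\dd^\times g,\qquad b^*(\ell):=Y^2\int_{R(\ell)}\widehat\Psi_R(N^{-2}W^{-1}g)\langle gf_x,Wf_x\rangle\dd^\times g.
\]
For $g\in R(\ell)$, we have $|\nu(N^{-2}W^{-1}g)|=Y^2/\ell$. So, by Lemma \ref{fricke}, for $\textup{Re}(s)>1$,
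\[
\cZ(1/2+s,f_x,\Psi_R)=\sum_{\ell\geq1}\frac{b(\ell)}{\ell^{1+s}},\qquad\cZ(1/2+s,f_x,\widehat\Psi_R)=Y^{2s}\sum_{\ell\geq1}\frac{b^*(\ell)}{\ell^{1+s}}.
\]
We integrate $\gamma(1/2+s)\cZ(1/2+s,f_x)Y^se^{s^2}/s$ along $\textup{Re}(s)=3$, move the contour to $\textup{Re}(s)=-3$, and apply Proposition \ref{GJ}. This gives
\[
\cZ(1/2,f_x)=\sum_{\ell\geq1}\frac{b(\ell)+(-1)^kb^*(\ell)}{\ell}\,V\Big(\frac\ell Y\Big),\qquad V(y):=\frac1{2\pi i}\int_{(3)}\frac{\gamma(1/2+s)}{\gamma(1/2)}y^{-s}e^{s^2}\frac{\textup{d}s}s.
\]
Here $V(y)\ll(1+y)^{-3}$, where for $y\leq1$ one moves the contour to $\textup{Re}(s)=-1/2$. Since $Y^2|\widehat\Psi_R|\ll1$, Lemma \ref{four} shows that
\[
|b(\ell)|+|b^*(\ell)|\ll(\ell M)^\eps M^{-1}\ell_0(1+\ell/Y).
\]
Finally, for $\eps\leq1$ we have $(1+\ell/Y)^{-2}\leq(Y/\ell)^{2\eps}$, and so
\[
\cZ(1/2,f_x)\ll M^{-1+2\eps}\sum_{\ell_0}\ell_0^{-\eps}\sum_{\ell_1}\ell_1^{-1-\eps}\ll M^{-1+2\eps}\prod_{p\mid MN}(1-p^{-\eps})^{-1}\ll M^{-1+3\eps}.\qedhere
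\]
\end{proof}

\section{The Ramanujan-Petersson Bound}\label{mainsec}
It remains to integrate over $x$.

\begin{theorem}\label{main}
Let $F$ be a Yoshida lift of weight $k\geq2$, of any level and character, as in Definition \ref{yoshida}. Then $\|\phi_m\|^2\ll_{F,\eps}m^{k-1+\eps}$ for all $m$.
\end{theorem}
\begin{proof}
We make the reductions of Section \ref{prelim}. For $d^2\mid m$, let $X_{m,d}\subset X_m$ consist of the $x$ for which $d$ is the largest integer with $x_{\rm f}\in d\hO$, and put $M=m/d^2$. This set is a union of cosets $x(B_\infty^1\times\hO^1)$, each of volume one. Such a coset is determined by the integral right ideal $d^{-1}x_{\rm f}\hO$ of norm $M$. There are at most $\sum_{q\mid M}q$ such ideals, so $\vol(X_{m,d})\ll M^{1+\eps}$.

For $x\in X_{m,d}$, Propositions \ref{comparison} and \ref{zeta_bound} give $\sum_r\|\vartheta_{r,x}\|^2\ll m^{2+\eps}/M$. By Proposition \ref{unfolding},
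\[
\|\phi_m\|\ll m^{k/2-2+\eps}\sum_{d^2\mid m}M\cdot\frac m{\sqrt M}=m^{(k-1)/2+\eps}\sum_{d^2\mid m}\frac1d.
\]
The last sum is $O(\log2m)$, which completes the proof.
\end{proof}

\section{Quaternary Theta Series}\label{applications}
We end with two consequences which can be stated in classical terms. Let $(\mathcal{V},\nu)$ be a positive definite quadratic space over $\Q$, of dimension $4$ and square discriminant, and put $[y,x]:=\nu(y+x)-\nu(y)-\nu(x)$.

\begin{theorem}\label{quaternary}
Let $k\geq3$, let $L\subset\mathcal{V}$ be any lattice, and let $\mu\in\mathcal{V}^2$. Let $P$ be a pluriharmonic polynomial on $(\mathcal{V}\otimes\R)^2$ with $P((y,x)A)=(\det A)^{k-2}P(y,x)$. Then \eqref{conj} holds for the cusp form
\[
\sum_{(y,x)\in\mu+L^2}P(y,x)\,e\big(\nu(y)\tau+[y,x]z+\nu(x)\omega\big).
\]
\end{theorem}
\begin{proof}
The space $\mathcal{V}$ is isometric to a definite quaternion algebra $B$ with its reduced norm. Our form is then $\theta(Z,1)$ in \eqref{kernel}, for a suitable $\Phi$. As $Z$ varies, the functions $\theta(Z,\cdot)$ on $[H]$ are fixed by one compact open subgroup and involve finitely many $H(\R)$-types. They therefore span a finite-dimensional space $\mathcal{E}$.

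Let $\widetilde H:=(B^\times\times B^\times)/\mathbb{G}_m$. Comparing similitude factors shows that $[H]$ embeds in the compact space $\widetilde H(\Q)\R_{>0}\backslash\widetilde H(\A)$. Consider the products $f_1(h_1)f_2(h_2)$, where the $f_i$ lie in irreducible automorphic representations $\pi_i$ whose central characters are mutually inverse and trivial on $\R_{>0}$. Their span is dense in the continuous functions on that space, and hence in those on $[H]$. It follows that every linear functional on $\mathcal{E}$, and in particular evaluation at $h=1$, is given by integration against a finite sum of such products.

By \cite{KV}, the polynomials $P$ form the representation of $\textup{O}(4)$ of highest weight $(k-2,k-2)$. Its restriction to $H(\R)$ is $(\cH\boxtimes1)\oplus(1\boxtimes\cH)$. So only the pairs for which $(\pi_{1,\infty},\pi_{2,\infty})$ is $(\cH,1)$ or $(1,\cH)$ contribute. The isometry $x\mapsto\bar x$ exchanges $h_1$ and $h_2$, and reduces the second case to the first. Since $\dim\cH>1$, the representation $\pi_1$ is then infinite-dimensional, and $\pi_2$ is not a twist of it. Thus $\theta(Z,1)$ is a finite sum of Yoshida lifts in the sense of Definition \ref{yoshida}, and Theorem \ref{main} applies.
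\end{proof}

Write $D:=4mn-r^2$. The conjecture of Resnikoff and Salda\~na \cite{RSa} is the bound $|a(n,r,m)|^2\ll D^{k-3/2+\eps}$. For fixed $m$ and $X\geq4m$, there are $\asymp X$ pairs $(n,r)$ with $0\leq r<2m$ and $0<D\leq X$. The following result therefore gives this bound in mean square, for each $m$ separately.

\begin{corollary}\label{RS}
Let $F=\sum a(n,r,m)e(n\tau+rz+m\omega)$, with $n,r,m\in\Z$, be as in Theorem \ref{main} or Theorem \ref{quaternary}. For all $m,X\geq1$, we have
\[
\sum_{0\leq r<2m}\ \sum_{n:\ 0<D\leq X}|a(n,r,m)|^2\ll_{F,\eps}m^\eps(X+m)X^{k-3/2}.
\]
\end{corollary}
\begin{proof}
By Lemma \ref{theta_decomposition} and \eqref{conj}, the function $v^{k-1/2}\sum_{r\bmod2mN}|h_r(\tau)|^2$ is invariant under $\Gamma(N)$ and has mean value $O(m^{k-1/2+\eps})$. We integrate it against $v^{-2}\dd u\dd v$ over the region $0\leq u\leq1$, $m/X\leq v\leq2m/X$. This region contains $O(1+X/m)$ points of each $\textup{SL}_2(\Z)$-orbit (see \cite[Lemma 2.10]{Iw}), so the integral is $O((1+X/m)m^{k-1/2+\eps})$. By Parseval's identity, it is at least a constant multiple of $(m/X)^{k-3/2}$ times the sum in question. Comparing the two bounds gives the result.
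\end{proof}

\end{document}
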